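\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\Hz}{\mathcal H_z}
\newcommand{\Hx}{\mathcal H_x}
\newcommand{\Fav}{F_{\rm av}}
\newcommand{\Tm}{T_{\rm max}}

\begin{document}

\title[Dimension reduction for rotating condensates]{A short proof of dimension reduction for rotating Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'ehats and Sparber showed that a rotating condensate in a strongly anisotropic trap is approximated by an averaged nonlinear Schr\"odinger equation, whose solutions can break down only if their gradient in the weakly confined directions blows up. We give a short proof of their full theorem. All solutions are constructed in a single space by Picard iteration. The blow-up alternative, originally obtained through a second Cauchy theory in the energy space, follows from Gronwall's lemma and one homogeneous linear estimate, which we prove directly. The argument also gives a lower bound on the blow-up rate.
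\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

This note concerns a \emph{rotating Bose--Einstein condensate} whose trap is much tighter in one direction than in the other two. Such a condensate is nearly flat, and one wants to describe it by a model of lower dimension. Without rotation, this reduction was justified in \cite{BCM,BMSW}. M\'ehats and Sparber \cite{MS} treated an arbitrary rotation axis and found that a tilted axis leaves a centrifugal potential in the limit. Our purpose is to give a simpler proof of their main theorem.

Write $\bx=(x,z)\in\R^2\times\R$, and fix $\Omega=(\Omega_1,\Omega_2,\Omega_z)\in\R^3$ and $\lambda\in\R$. The model is the \emph{Gross--Pitaevskii equation}
\[
i\partial_t\psi=-\frac12\Delta\psi+\Big(\frac{|x|^2}{2}+\frac{z^2}{2\eps^4}\Big)\psi+i\Omega\cdot(\bx\wedge\nabla)\psi+\lambda\eps^\sigma|\psi|^{2\sigma}\psi ,
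\]
where $0<\eps\le1$ measures the thickness of the condensate. Put $D=(D_x,D_z)=-i\nabla$, $a=(\Omega_2,-\Omega_1)$, $f(u)=\lambda|u|^{2\sigma}u$, and
\[
\Hz=\tfrac12(D_z^2+z^2),\qquad \Hx=\tfrac12(|D_x|^2+|x|^2),\qquad L_z=x_1D_{x_2}-x_2D_{x_1}.
\]
For the rescaled function $\psi^\eps(t,x,z)=\eps^{1/2}\psi(t,x,\eps z)$, the Cauchy problem is
\begin{equation}\label{eq:psi}
i\partial_t\psi^\eps=H^\eps\psi^\eps+f(\psi^\eps),\qquad \psi^\eps(0)=\psi_0,
\end{equation}
where
\[
H^\eps=\eps^{-2}\Hz+\eps^{-1}(a\cdot x)D_z+\Hx-\Omega_zL_z-\eps z\,a\cdot D_x .
\]

We work in $\Sigma^2=\{u\in H^2(\R^3):|\bx|^2u\in L^2(\R^3)\}$. A \emph{solution} on an interval $J$ always means one in $C(J,\Sigma^2)\cap C^1(J,L^2)$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$ and $\langle u,v\rangle=\operatorname{Re}\int u\bar v\,d\bx$.

The fast oscillations in \eqref{eq:psi} come from the group $S_\theta=e^{-i\theta\Hz}$, which satisfies $S_{2\pi}=-1$. Averaging over them leads to the \emph{limit model}
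\begin{equation}\label{eq:phi}
i\partial_t\phi=H\phi+\Fav(\phi),\qquad\phi(0)=\psi_0,
\end{equation}
with
\[
H=\Hx-\tfrac12(a\cdot x)^2-\Omega_zL_z,\qquad
\Fav(u)=\frac1{2\pi}\int_0^{2\pi}S_{-\theta}f(S_\theta u)\,d\theta .
\]
(Unlike \cite{MS}, we include $\lambda$ in $\Fav$.) Its energy is
\[
E(u)=\langle Hu,u\rangle+\frac{\lambda}{2\pi(\sigma+1)}\int_0^{2\pi}\|S_\theta u\|_{2\sigma+2}^{2\sigma+2}\,d\theta .
\]

The following is \cite[Theorem 1.1]{MS}.

\begin{theorem}\label{thm:main}
Assume that $1\le\sigma<2$ and $\psi_0\in\Sigma^2$.

\smallskip\noindent
{\rm(i)} Problem \eqref{eq:phi} has a unique maximal solution $\phi$, defined on $[0,\Tm)$ with $0<\Tm\le\infty$. The quantities $\|\phi\|_2$, $E(\phi)$ and $\langle\Hz\phi,\phi\rangle$ are constant in time. If $\Tm<\infty$, then $\|\nabla_x\phi(t)\|_2\to\infty$ as $t\to\Tm$.

\smallskip\noindent
{\rm(ii)} Given $0<T<\Tm$, there are $\eps_T,C_T>0$ such that, for $0<\eps\le\eps_T$, problem \eqref{eq:psi} has a unique solution on $[0,T]$, and
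\[
\|\psi^\eps(t)\|_{\Sigma^2}\le C_T,\qquad
\big\|\psi^\eps(t)-e^{-it\Hz/\eps^2}\phi(t)\big\|_2\le C_T\,\eps\qquad(0\le t\le T).
\]
\end{theorem}

As observed in \cite{MS}, a two-dimensional model results for polarized data. If $\chi$ is a normalized eigenfunction of $\Hz$, then $\Fav(\varphi(x)\chi(z))=c_\chi f(\varphi)\chi$ with $c_\chi=\int|\chi|^{2\sigma+2}dz$. For such data, \eqref{eq:phi} becomes $i\partial_t\varphi=H\varphi+c_\chi f(\varphi)$ on $\R^2$.

\medskip
The longest part of the proof in \cite{MS} serves the blow-up alternative. There, \eqref{eq:phi} is first solved in the energy space $\Sigma^1=\{u\in H^1:|\bx|u\in L^2\}$, using vector-valued homogeneous and inhomogeneous Strichartz estimates and anisotropic Sobolev embeddings. Then $\Sigma^2$ regularity is propagated by separate estimates for $\partial_t\phi$, $\Delta_x\phi$, $|x|^2\phi$ and $\Hz\phi$. The closest later works that we know deal with magnetic confinement. Frank, M\'ehats and Sparber \cite{FMS} stay in $\Sigma^2$, but obtain no blow-up criterion at the level of the gradient. Kawakami \cite{K1,K2} reaches that level, again through a Cauchy theory in the energy space.

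We need none of this theory. In the interaction picture, each position or momentum operator obeys its own Gronwall inequality, and the $\Sigma^2$ norm obeys one as well. All of them have the same coefficient, a constant multiple of
\begin{equation}\label{eq:m}
m(t)=\int_0^{2\pi}\|S_\theta\phi(t)\|_\infty^{2\sigma}\,d\theta .
\end{equation}
Thus blow-up forces $\int m=\infty$. A linear estimate shows that $\int m$ can increase by $1$ in a short time only if the gradient is large at the start, and this is the alternative. For (ii), we deal with the rotation once, at the level of the linear propagator, where the uniform bound reduces to the skew-symmetry of a $6\times6$ matrix. This replaces the commutator computations of \cite{MS}, and no corrector is needed for the averaging.

Several ingredients are borrowed. The gauge transform and the final continuity argument in Section \ref{sec:error} are those of \cite{MS}. Picard iteration in $\Sigma^2$, and the use of a uniform bound on the linear group, appear in \cite{FMS}. Dispersion in both $t$ and $\theta$ is exploited in \cite{K1,K2}. That Heisenberg observables can replace derivatives in the chain rule and in Sobolev inequalities is an idea used by Carles \cite{Car} and Carles and Miller \cite{CM}. Controlling an $L^p_tL^\infty_\bx$ norm by a homogeneous estimate and Minkowski's inequality is familiar from Burq, G\'erard and Tzvetkov \cite{BGT}. Mehler's formula \cite{Fol}, the $TT^*$ argument \cite{Caz} and averaging period by period \cite{SVM} are classical.

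Section \ref{sec:cauchy} treats the two Cauchy problems and proves (i). Section \ref{sec:error} proves (ii). Section \ref{sec:2d} indicates the changes needed when two directions are strongly confined.

\section{Study of the Cauchy problems}\label{sec:cauchy}

We begin with standard facts that apply to both equations.

\smallskip\noindent
\emph{Quadratic Hamiltonians.} Let $Z=(\bx,D)$ be the column of the six position and momentum operators. A \emph{quadratic Hamiltonian} $Q$ is a real linear combination of the operators $Z_jZ_k+Z_kZ_j$. Examples are $\Hz$, $H$ and $H^\eps$. We have $i[Q,Z]=M_QZ$ for a real $6\times6$ matrix $M_Q$ that depends linearly on $Q$. The operator $Q$ is essentially self-adjoint on the Schwartz space $\mathcal S$, the group $e^{-itQ}$ preserves $\mathcal S$, and Heisenberg's equation has the solution
\begin{equation}\label{eq:heis}
e^{itQ}Ze^{-itQ}=e^{tM_Q}Z;
\end{equation}
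see \cite[Chapter 4]{Fol} or \cite{CR}. We give $\Sigma^2$ the norm defined by
\[
\|u\|_{\Sigma^2}^2=\|u\|_2^2+\sum_{j,k}\|Z_jZ_ku\|_2^2 .
\]
It is equivalent to the usual one, since $\||\bx|\nabla u\|_2^2=3\|u\|_2^2-\langle\Delta u,|\bx|^2u\rangle$. By \eqref{eq:heis} and the density of $\mathcal S$, the group $e^{-itQ}$ is strongly continuous on $\Sigma^2$, and
\begin{equation}\label{eq:group}
\|e^{-itQ}u\|_{\Sigma^2}\le\max\big(1,|e^{tM_Q}|^2\big)\|u\|_{\Sigma^2},
\end{equation}
where $|\cdot|$ is the Euclidean operator norm. Since $i[\Hz,z]=D_z$ and $i[\Hz,D_z]=-z$, the matrix $M_{\Hz}$ is skew-symmetric. In particular $S_\theta$ is an isometry of $\Sigma^2$.

\smallskip\noindent
\emph{The nonlinearity.} We have
\begin{align}
\|f(u)-f(v)\|_2&\le C(\|u\|_\infty+\|v\|_\infty)^{2\sigma}\|u-v\|_2,\label{eq:lip}\\
\|f(u)\|_{\Sigma^2}&\le C\|u\|_\infty^{2\sigma}\|u\|_{\Sigma^2}.\label{eq:tame}
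\end{align}
The first bound is immediate. For the second, view $f$ as a map on $\R^2$ and combine
\[
\partial_j\partial_kf(u)=f'(u)\partial_j\partial_ku+f''(u)(\partial_ju,\partial_ku)
\]
with the Gagliardo--Nirenberg inequality $\|\nabla u\|_4^2\le C\|u\|_\infty\|u\|_{H^2}$. As $\sigma\ge1$, the function $f''$ is locally Lipschitz. The same formula and $H^2\subset L^\infty\cap W^{1,4}$ therefore show that $f$ maps bounded subsets of $\Sigma^2$ into $\Sigma^2$ in a Lipschitz way. So does $\Fav$.

\smallskip\noindent
\emph{Local solutions.} Let $(Q,N)$ be $(H^\eps,f)$ or $(H,\Fav)$. Since $Q:\Sigma^2\to L^2$ is bounded, the solutions of \eqref{eq:psi}, respectively \eqref{eq:phi}, are exactly the continuous $\Sigma^2$-valued functions satisfying
\begin{equation}\label{eq:duhamel}
u(t)=e^{-itQ}\psi_0-i\int_0^te^{-i(t-s)Q}N(u(s))\,ds .
\end{equation}
Picard iteration \cite[Section 6.1]{Paz} gives a unique maximal solution, whose $\Sigma^2$ norm is unbounded if its lifespan is finite. We call the two lifespans $\Tm^\eps$ and $\Tm$. No other existence result will be used.

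\subsection{A linear estimate}

The operators $H$ and $\Hz$ act on different variables, so
\[
U(t,\theta)=e^{-itH}S_\theta
\]
is a unitary group with two parameters. Call $\ell=b\cdot D+c\cdot\bx$, with $b,c\in\R^3$, a \emph{linear observable}. By \eqref{eq:heis}, conjugation by $U(t,\theta)$ preserves this class. For $u\in\Sigma^2$ we have, almost everywhere,
\begin{equation}\label{eq:dia}
\big|b\cdot\nabla|u|\big|\le|\ell u|,\qquad |\ell f(u)|\le(2\sigma+1)|\lambda|\,|u|^{2\sigma}|\ell u| .
\end{equation}
The first is the diamagnetic inequality, and follows from $\operatorname{Im}(\bar u\,\ell u)=-|u|\,b\cdot\nabla|u|$. It implies the second, because $\ell f(u)=\lambda|u|^{2\sigma}\ell u-i\lambda u\,b\cdot\nabla|u|^{2\sigma}$.

We use the following norm, which has no weight in $x$:
\[
\|g\|_Y=\sum_{\ell\in\mathcal L}\|\ell g\|_2,\qquad\mathcal L=\{1,D_{x_1},D_{x_2},D_z,z\}.
\]
Set $I_\tau=(0,\tau)\times(0,2\pi)$ and $\kappa=\frac1{2\sigma}-\frac14>0$.

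\begin{lemma}\label{lem:str}
There are $\delta,C>0$ such that, for $0<\tau\le\delta$ and $g\in\Sigma^2$,
\[
\|U(t,\theta)g\|_{L^{2\sigma}(I_\tau,L^\infty)}\le C\tau^\kappa\|g\|_Y .
\]
\end{lemma}

\begin{proof}
Write $U=U(t,\theta)$, and let $|t|\le\delta$ with $\delta$ small.

\smallskip\noindent
\emph{Step 1: dispersion.} The commutator $i[H,x]$ equals $D_x$ plus a linear function of $x$. Hence \eqref{eq:heis} gives $U^{-1}\bx U=A\bx+BD$ with real $3\times3$ matrices $A$ and
\[
B=\operatorname{diag}\big(t\,\mathrm{Id}_2+O(t^2),\,\sin\theta\big),\qquad|\det B|\ge\tfrac12t^2|\sin\theta| .
\]
Suppose that $t\sin\theta\ne0$. The components of $A\bx+BD$ commute, so $AB^T=BA^T$ and $B^{-1}A$ is symmetric. With $q=\frac12\bx\cdot B^{-1}A\bx$ we get $U^{-1}\bx U=e^{-iq}BD\,e^{iq}$. Exponentiating, we find for all $\xi\in\R^3$ and $v\in L^2$ that
\[
\int e^{i\xi\cdot\bx}|Uv(\bx)|^2d\bx=\int e^{i\xi\cdot B\eta}\,|\mathcal F(e^{iq}v)(\eta)|^2d\eta,
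\]
where $\mathcal F$ is the unitary Fourier transform. Thus $|Uv(B\eta)|=|\det B|^{-1/2}|\mathcal F(e^{iq}v)(\eta)|$, which is Mehler's formula in modulus. By the Hausdorff--Young inequality,
\[
\|Uv\|_4\le Ck(t,\theta)\|v\|_{4/3},\qquad k(t,\theta)=|t|^{-1/2}|\sin\theta|^{-1/4}.
\]

\smallskip\noindent
\emph{Step 2: duality.} Since $\sigma<2$, the norm of $k$ in $L^\sigma((-\tau,\tau)\times(-2\pi,2\pi))$ is finite and equals $C\tau^{2\kappa}$. Write $y=(t,\theta)$. For a simple function $\Phi:I_\tau\to L^2\cap L^{4/3}$, Step 1 and Young's inequality give
\begin{align*}
\Big\|\int_{I_\tau}U(-y)\Phi(y)\,dy\Big\|_2^2
&\le C\iint k(y-y')\|\Phi(y)\|_{4/3}\|\Phi(y')\|_{4/3}\,dy\,dy'\\
&\le C\tau^{2\kappa}\|\Phi\|_{L^{(2\sigma)'}(I_\tau,L^{4/3})}^2 .
\end{align*}
By duality,
\begin{equation}\label{eq:L4}
\|Uv\|_{L^{2\sigma}(I_\tau,L^4)}\le C\tau^\kappa\|v\|_2 .
\end{equation}

\smallskip\noindent
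\emph{Step 3: Sobolev embedding.} For $j=1,2$ we have $UD_{x_j}U^{-1}=b_j\cdot D_x+c_j\cdot x$, where $(b_1,b_2)$ is within $O(t)$ of the standard basis of $\R^2$. By \eqref{eq:dia},
\[
\big|b_j\cdot\nabla_x|Ug|\big|\le|UD_{x_j}g|,\qquad
\big|\partial_z|Ug|\big|\le|D_zUg|=|U(\cos\theta\,D_z-\sin\theta\,z)g| .
\]
The embedding $W^{1,4}(\R^3)\subset L^\infty$, applied to $|Ug|$, now yields
\[
\|Ug\|_\infty\le C\sum_{\ell\in\mathcal L}\|U\ell g\|_4 .
\]
We conclude by \eqref{eq:L4} with $v=\ell g$.
\end{proof}

\subsection{The averaged model}

The next result completes the proof of Theorem \ref{thm:main}(i).

\begin{proposition}\label{prop:av}
The maximal solution of \eqref{eq:phi} conserves $\|\phi\|_2$, $E(\phi)$ and $\langle\Hz\phi,\phi\rangle$. If $\Tm<\infty$, there is $c>0$ such that, for all $t$ close to $\Tm$,
\begin{equation}\label{eq:rate}
\|\nabla_x\phi(t)\|_2\ge c\,(\Tm-t)^{-\kappa}.
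\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: conservation laws.} Let $X(u)=Hu+\Fav(u)$, so that $\partial_t\phi=-iX(\phi)$. On $\Sigma^2$ we have $E'(u)=2\langle X(u),\cdot\rangle$, and $X:\Sigma^2\to L^2$ is continuous. By the mean value theorem,
\[
\frac d{ds}E(\gamma)=2\langle X(\gamma),\gamma'\rangle\qquad\text{for every curve }\gamma\in C(J,\Sigma^2)\cap C^1(J,L^2).
\]
The choice $\gamma=\phi$ shows that $E(\phi)$ is constant. Now let $P=1$ or $P=\Hz$, and $u\in\Sigma^2$. The energy is constant along $\gamma(s)=e^{-isP}u$, so $\langle X(u),iPu\rangle=0$. Hence
\[
\frac d{dt}\langle P\phi,\phi\rangle=2\langle P\phi,-iX(\phi)\rangle=0 .
\]

\smallskip\noindent
\emph{Step 2: choice of a time interval.} Assume that $\Tm<\infty$, and let $m$ be the continuous function \eqref{eq:m}. By \eqref{eq:tame} and \eqref{eq:duhamel},
\[
\|\phi(t)\|_{\Sigma^2}\le C+C\int_0^tm(s)\|\phi(s)\|_{\Sigma^2}\,ds\qquad(0\le t<\Tm).
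\]
The left side is unbounded, so Gronwall's lemma forces $\int_0^{\Tm}m=\infty$. For every $t_0\in[0,\Tm)$ with $\Tm-t_0\le\delta$, we can therefore choose $\tau\in(0,\Tm-t_0)$ such that
\begin{equation}\label{eq:one}
\int_0^\tau m(t_0+t)\,dt=1 .
\end{equation}
The constants below do not depend on $t_0$.

\smallskip\noindent
\emph{Step 3: the lower bound.} Let $w(t)=e^{itH}\phi(t_0+t)$ and $U=U(t,\theta)$, so that $Uw(t)=S_\theta\phi(t_0+t)$. By \eqref{eq:duhamel}, $w\in C^1([0,\tau],\Sigma^2)$ and
\[
w'=\frac1{2\pi i}\int_0^{2\pi}U^{-1}f(Uw)\,d\theta .
\]
For a linear observable $\ell$, apply \eqref{eq:dia} to $U\ell U^{-1}$ and $u=Uw$. This gives
\[
\|\ell\,U^{-1}f(Uw)\|_2\le C\|Uw\|_\infty^{2\sigma}\|\ell w\|_2,
\]
which also holds for $\ell=1$. Thus $\|w'(t)\|_Y\le Cm(t_0+t)\|w(t)\|_Y$. By \eqref{eq:one} and Gronwall's lemma,
\[
\|w(0)\|_Y+\int_0^\tau\|w'(s)\|_Y\,ds\le e^C\|\phi(t_0)\|_Y .
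\]
On the other hand, for $(t,\theta)\in I_\tau$,
\[
\|U(t,\theta)w(t)\|_\infty\le\|U(t,\theta)w(0)\|_\infty+\int_0^\tau\|U(t,\theta)w'(s)\|_\infty\,ds .
\]
The left side has norm $1$ in $L^{2\sigma}(I_\tau)$, by \eqref{eq:one}. Minkowski's inequality and Lemma \ref{lem:str} therefore give
\[
1\le C\tau^\kappa\|\phi(t_0)\|_Y\le C(\Tm-t_0)^\kappa\big(1+\|\nabla_x\phi(t_0)\|_2\big).
\]
In the last inequality we used Step 1 to bound $\|\phi\|_2$, $\|D_z\phi\|_2$ and $\|z\phi\|_2$. This proves \eqref{eq:rate}.
\end{proof}

\begin{remark}
The assumption $\sigma<2$ enters only through Lemma \ref{lem:str}. Replacing $L^4$ by $L^r$ with $3<r\le4$ in its proof gives $k=(t^2|\sin\theta|)^{1/r-1/2}$ and $\kappa=\frac1{2\sigma}-\frac12+\frac1r$, provided this number is positive. Theorem \ref{thm:main} therefore holds for $1\le\sigma<3$.
\end{remark}

\section{Convergence and error estimates}\label{sec:error}

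Fix $0<T<\Tm$. In this section, constants may depend on $T$ and $\phi$, but not on $\eps\in(0,1]$. We write $V^\eps(t)=U(t,t/\eps^2)$ for the propagator of $\eps^{-2}\Hz+H$.

\subsection{Uniform estimates for the linear flow}

\begin{lemma}\label{lem:lin}
For $0\le t\le T$ and $g\in\Sigma^2$,
\[
\|e^{-itH^\eps}g\|_{\Sigma^2}\le C\|g\|_{\Sigma^2},\qquad
\|e^{-itH^\eps}g-V^\eps(t)g\|_2\le C\eps\|g\|_{\Sigma^2}.
\]
\end{lemma}

\begin{proof}
Completing the square produces the centrifugal potential contained in $H$:
\[
H^\eps=\frac1{2\eps^2}\big((D_z+\eps\,a\cdot x)^2+z^2\big)+H-\eps z\,a\cdot D_x .
\]
Let $G=e^{-i\eps z\,a\cdot x}$. Then $G^{-1}D_zG=D_z-\eps\,a\cdot x$ and $G^{-1}D_xG=D_x-\eps za$, so
\[
Q^\eps:=G^{-1}H^\eps G=\eps^{-2}\Hz+H+\eps R^\eps,
\]
where $R^\eps$ is a quadratic Hamiltonian with coefficients bounded uniformly in $\eps$. As $M_{\Hz}$ is skew-symmetric, we have $y\cdot M_{Q^\eps}y\le C|y|^2$ for $y\in\R^6$, and thus $|e^{tM_{Q^\eps}}|\le e^{Ct}$. By \eqref{eq:group}, $e^{-itQ^\eps}$ is uniformly bounded on $\Sigma^2$. Duhamel's formula then gives
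\[
\|e^{-itQ^\eps}g-V^\eps(t)g\|_2\le\eps\int_0^t\|R^\eps e^{-isQ^\eps}g\|_2\,ds\le C\eps\|g\|_{\Sigma^2}.
\]
Both bounds pass to $e^{-itH^\eps}=Ge^{-itQ^\eps}G^{-1}$. Indeed, $G^{\pm1}$ is uniformly bounded on $\Sigma^2$, by \eqref{eq:group} with $Q=z\,a\cdot x$, and $|G^{\pm1}-1|\le C\eps|\bx|^2$.
\end{proof}

\subsection{The error estimate}

The function $\phi^\eps(t)=S_{t/\eps^2}\phi(t)$ is bounded in $\Sigma^2$, uniformly in $\eps$ and $t\in[0,T]$. It nearly solves \eqref{eq:psi}, in the following sense.

\begin{lemma}\label{lem:cons}
For $0\le t\le T$,
\[
\Big\|\phi^\eps(t)-e^{-itH^\eps}\psi_0+i\int_0^te^{-i(t-s)H^\eps}f(\phi^\eps(s))\,ds\Big\|_2\le C\eps .
\]
\end{lemma}

\begin{proof}
Since $\psi_0$ and $f(\phi^\eps(s))$ are bounded in $\Sigma^2$, Lemma \ref{lem:lin} lets us replace the propagator of $H^\eps$ by $V^\eps$ at a cost $C\eps$. By Duhamel's formula for $\phi$, the expression inside the norm then becomes
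\[
iV^\eps(t)\int_0^th(s,s/\eps^2)\,ds,\qquad
h(s,\theta)=e^{isH}\big(S_{-\theta}f(S_\theta\phi(s))-\Fav(\phi(s))\big).
\]
In $\theta$, the function $h$ is $2\pi$-periodic with mean zero. In $s$, it is bounded and Lipschitz with values in $L^2$, uniformly in $\theta$. This follows from \eqref{eq:lip}, \eqref{eq:tame}, the regularity of $\phi$, and the bound $\|(e^{isH}-e^{is'H})g\|_2\le C|s-s'|\|g\|_{\Sigma^2}$.

Cut $[0,t]$ into $O(\eps^{-2})$ intervals $J$ of length $2\pi\eps^2$ and one shorter interval. If $s_J$ is a point of $J$, then
\[
\Big\|\int_Jh(s,s/\eps^2)\,ds\Big\|_2=\Big\|\int_J\big(h(s,s/\eps^2)-h(s_J,s/\eps^2)\big)\,ds\Big\|_2\le C\eps^4 .
\]
The shorter interval contributes $O(\eps^2)$. Hence the whole integral is $O(\eps^2)$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Let $K=1+\sup_{\eps,\,t\le T}\|\phi^\eps(t)\|_\infty<\infty$. Let $T^\eps$ be the supremum of the times $t<\min(T,\Tm^\eps)$ such that $\|\psi^\eps\|_\infty\le K$ on $[0,t]$. It is positive, because $\|\psi_0\|_\infty\le K-1$. For $t<T^\eps$, Duhamel's formula, \eqref{eq:lip}, \eqref{eq:tame} and Lemmas \ref{lem:lin} and \ref{lem:cons} give
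\begin{align*}
\|\psi^\eps(t)\|_{\Sigma^2}&\le C+CK^{2\sigma}\int_0^t\|\psi^\eps(s)\|_{\Sigma^2}\,ds,\\
\|\psi^\eps(t)-\phi^\eps(t)\|_2&\le C\eps+CK^{2\sigma}\int_0^t\|\psi^\eps(s)-\phi^\eps(s)\|_2\,ds .
\end{align*}
By Gronwall's lemma,
\begin{equation}\label{eq:final}
\|\psi^\eps(t)\|_{\Sigma^2}\le C_T,\qquad\|\psi^\eps(t)-\phi^\eps(t)\|_2\le C_T\,\eps .
\end{equation}
The first bound shows that $T^\eps<\Tm^\eps$, so \eqref{eq:final} holds on $[0,T^\eps]$. The Gagliardo--Nirenberg inequality $\|u\|_\infty\le C\|u\|_2^{1/4}\|u\|_{H^2}^{3/4}$, applied to $\psi^\eps-\phi^\eps$, now gives
\[
\|\psi^\eps(T^\eps)\|_\infty\le K-1+C\eps^{1/4}<K
\]
for $\eps\le\eps_T$, if $\eps_T$ is small enough. By continuity, this is possible only if $T^\eps=T$. Thus $\psi^\eps$ exists on $[0,T]$ and satisfies \eqref{eq:final} there. Uniqueness was obtained in Section \ref{sec:cauchy}.
\end{proof}

\section{The case of two strongly confined directions}\label{sec:2d}

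When the trap is tight in $x$ instead of $z$, the rescaled problem of \cite[Section 4]{MS} is again \eqref{eq:psi}. After completing the square, its Hamiltonian is
\[
H^\eps=\frac1{2\eps^2}\big(|D_x-\eps za|^2+|x|^2\big)+H+\eps(a\cdot x)D_z,
\]
where now $H=\Hz-\frac12|a|^2z^2-\Omega_zL_z$. Take $S_\theta=e^{-i\theta\Hx}$. This group is $2\pi$-periodic and commutes with $e^{-itH}$, and $M_{\Hx}$ is skew-symmetric. The construction of local solutions, Step 1 of Proposition \ref{prop:av} and all of Section \ref{sec:error} therefore apply, with $G=e^{i\eps z\,a\cdot x}$. We obtain Theorem \ref{thm:main} with $\Hx$ in place of $\Hz$, apart from the statement about the gradient. This is \cite[Theorem 4.1(i),(ii)]{MS}.

\end{document}
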